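\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{appxlem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Optimal Mechanisms with Endogenous and Unknown Perception}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a designer whose agents may misperceive their types and can avoid doing so at a cognitive cost. The designer knows an upper bound on this cost and nothing about the agents' biases. We characterize exactly the largest profit that a mechanism can guarantee, for any number of agents with independent, multidimensional types. With one-dimensional types, the solution is Myerson's with the tangent to the revenue curve replaced by a chord. For one object and symmetric regular bidders, a first-price auction with a reserve below the monopoly price is optimal among all mechanisms, for every number of bidders and every cost of attention. The same auction maximizes worst-case revenue over ex ante $\varepsilon$-equilibria.
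\end{abstract}

\section{Introduction}

Mechanism design usually takes for granted that participants know what things are worth to them. Balzer and Young (2024) propose a model in which an agent may misjudge their own type but can avoid the error at a cognitive cost. The mechanism determines how costly errors are, and hence whether they occur. Their analysis has one agent, a one-dimensional type, two cognitive states, and a designer who knows exactly how the inattentive agent errs. They list several agents, more general preferences and richer cognitive hierarchies as open directions. Knowledge of the bias also matters a great deal: they show that two processes with the same distribution of perceptions can call for opposite distortions. In this paper we drop all four restrictions and solve the resulting worst-case design problem exactly.

Consider a seller who auctions a used machine. Each bidder can appraise it properly, look it over briefly, or rely on a first impression. Impressions may be optimistic for one bidder and pessimistic for another, and the seller cannot tell which. The seller does know that a proper appraisal costs at most $\kappa$. A bias can therefore persist only if it costs the bidder at most $\kappa$. What it costs depends on the rules of the auction and on the other bidders' biases. How should the machine be sold?

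In Section~\ref{sec:model} we define cognitive equilibrium for several agents, each with an arbitrary menu of cognitive states. The guarantee of a mechanism is its lowest profit over all such menus and all equilibria. Section~\ref{sec:main} contains our first main result, a formula for the optimal guarantee (Proposition~\ref{prop:main}). It covers multi-object auctions, quality screening and public goods, and it contains no incentive constraints. The worst case has the same form in all of these problems: perceptions are distributed as the true types, except that some mass is moved to the type that values nothing. We also construct mechanisms that approach the optimum in every equilibrium.

Section~\ref{sec:apps} makes the solution explicit. With one-dimensional types the designer maximizes a virtual surplus, and the virtual value is the slope of a chord of the revenue curve (Proposition~\ref{prop:chord}). Our second main result answers the seller's question. With symmetric regular bidders, no mechanism guarantees more than a first-price auction with a suitable reserve (Proposition~\ref{prop:fpa}). This holds for every $\kappa$, although the bidders' biases may differ and the seller may treat them asymmetrically. Revenue equivalence does not extend to guarantees. With two bidders, the second-price auction guarantees no more than a posted price earns from attentive buyers, however cheap attention is.

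\section{Literature Review}

The closest paper is Balzer and Young (2024), from whom we take the model of perception and the value of attention. A related literature studies mechanisms for agents who acquire information with a known technology (Bergemann and V\"alim\"aki, 2002; Shi, 2012; Mensch, 2022). There, beliefs are unbiased. Our agents may be biased in any way, and their technology is unknown.

A second literature computes revenue guarantees over information structures (Bergemann, Brooks and Morris, 2017, 2019; Du, 2018; Brooks and Du, 2021; Deb and Roesler, 2024). Its agents are Bayesian, and their information is not disciplined by a cost of attention. Bergemann, Brooks and Morris (2019) rank the first-price auction first among standard formats. Zhang (2026) computes its guarantee over coarse correlated equilibria, and Hartline, Shah and vonAllmen (2026) analyze its approximate equilibria when supply is large. These three papers evaluate given formats, whereas we optimize over all mechanisms. Our bound for the first-price auction uses a deviation argument in the tradition of Syrgkanis and Tardos (2013) and Hartline, Hoy and Taggart (2014).

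Third, our agents play an ex ante $\varepsilon$-equilibrium in the sense of Radner (1980). Balseiro, Besbes and Castro (2024) study optimal selling to one buyer whose approximate best response is selected by the seller. Discounting prices to protect against small errors is an idea due to Nisan (see Balcan et al., 2005) and, with production costs, to Madar\'asz and Prat (2017). It yields square-root bounds for one buyer (Rahme, Jelassi and Weinberg, 2021). For several buyers, it has been combined with the matching of agents to surrogate types (Hartline, Kleinberg and Malekian, 2011; Bei and Huang, 2011) to build a mechanism with one good equilibrium (Daskalakis and Weinberg, 2012; Rubinstein and Weinberg, 2018). We obtain the exact optimum when errors and equilibrium are both adversarial. Our general mechanism borrows these surrogates, the quotas of Jackson and Sonnenschein (2007), and the price-setting player of Arrow and Debreu (1954). Like that of Caillaud and Robert (2005), it relies on what agents know about one another.

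\section{The Model}\label{sec:model}

\subsection{Formal Framework}

\textbf{Basic Setting:} There are $n\ge1$ agents and a finite set of outcomes $Y$ containing a status quo $y_0$. Agent $i$'s type $\theta_i$ lists their values for the outcomes. It lies in a compact set $\Theta_i\subset[0,1]^Y$ that contains the zero vector, and every type values $y_0$ at zero. Types are independent, with arbitrary distributions $F_i$ on $\Theta_i$. The utility from lottery $x\in\Delta(Y)$ and transfer $t$ is $\theta_i\cdot x-t$. Outcome $y$ costs the designer $C(y)\ge0$, with $C(y_0)=0$. Profit is the sum of transfers minus this cost.

A \emph{mechanism} consists of finite message sets $M_i$ and a map from message profiles to lotteries and transfers. Participation is voluntary: each agent has an \emph{exit} message at which their transfer is zero.

\medskip\noindent\textbf{Evaluation Phase:} A \emph{perception-generating process} (PGP) draws a perception $\pi_i\in\Theta_i$ from a distribution that depends on $\theta_i$. Draws are independent across agents. A \emph{cognitive state} is a PGP together with a non-negative cost. The state is \emph{attentive} if $\pi_i=\theta_i$. A \emph{cognitive technology} is a finite set of states. The designer knows numbers $\kappa_i>0$, and a technology for agent $i$ is \emph{admissible} if it contains an attentive state that costs at most $\kappa_i$.

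\medskip\noindent\textbf{Mechanism Phase:} A strategy $\sigma_i:\Theta_i\to\Delta(M_i)$ maps perceptions to messages. Given the distribution of the others' messages, let $x_i(m)$ and $t_i(m)$ be the lottery and expected transfer that result when $i$ sends $m$.

\medskip\noindent\textbf{Determination of the Cognitive State:} Each agent privately chooses a state before their type is realized, anticipating how they will then behave.

\begin{definition}
A \textbf{cognitive equilibrium} specifies for each agent a distribution over states and a strategy such that:
\begin{enumerate}[(E1)]
\item for every $\pi\in\Theta_i$, $\sigma_i(\pi)$ is supported on maximizers of $\pi\cdot x_i(m)-t_i(m)$; and
\item every state that is used maximizes $\E[\theta_i\cdot x_i(m_i)-t_i(m_i)]$ net of the state's cost.
\end{enumerate}
\end{definition}

For any profile of behavior, write $S_i=\E[\theta_i\cdot x_i(m_i)]$ for agent $i$'s gross surplus, $T_i=\E[t_i(m_i)]$ for their payment, and $A_i=\E[\sup_m\{\theta_i\cdot x_i(m)-t_i(m)\}]$ for the utility that attention would give them. The \emph{value of attention} is
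\[
\nu_i=A_i-S_i+T_i .
\]

\begin{lemma}\label{lem:eq}
Fix a mechanism.
\begin{enumerate}[(a)]
\item Every profile of technologies has a cognitive equilibrium.
\item If the technologies are admissible, every cognitive equilibrium has $\nu_i\le\kappa_i$ for all $i$.
\item Any profile of PGPs and strategies satisfying (E1) and $\nu_i\le\kappa_i$ for all $i$ is a cognitive equilibrium for some admissible technologies with two states.
\end{enumerate}
\end{lemma}

\begin{definition}
The \textbf{guarantee} of a mechanism is the infimum of expected profit over all admissible technologies and all their cognitive equilibria. The \textbf{optimal guarantee} $\Gamma$ is the supremum of this number over all mechanisms.
\end{definition}

\subsection{Discussion of Key Modeling Assumptions}

With one agent, a scalar type and two states, this is the model of Balzer and Young. Our lower bounds use only (E1) and $\nu_i\le\kappa_i$. They therefore also hold for infinite technologies, including flexible information acquisition in which full information costs at most $\kappa_i$.

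Finiteness of message sets ensures that equilibria exist, so that no guarantee is vacuous. It allows finite extensive forms, played after perceptions are formed, through their normal form. The price is that $\Gamma$ is in general approached rather than attained.

Agents misperceive their own types but understand the rules and the distribution of others' behavior. Our general mechanism relies on this. Our result on the first-price auction does not.

\section{The Optimal Guarantee}\label{sec:main}

Give each agent a \emph{label} $z_i$, drawn independently and uniformly from $[0,1]$. An \emph{allocation scheme} is a measurable map $q:[0,1]^n\to\Delta(Y)$. Let $q_i(z_i)=\E[q(z)\mid z_i]$, and let $C(q)$ be the scheme's expected cost. For $a\in(0,1]$ define
\[
W_i(q,a)=\sup\ \E[\theta_i\cdot q_i(z_i)],
\]
where the supremum is over joint distributions of $(\theta_i,z_i)$ under which $\theta_i\sim F_i$ and $z_i$ has density at most $1/a$. Thus $W_i(q,1)$ is the value of a unit stock of labels assigned efficiently among $i$'s types. Likewise, $W_i(q,a)$ is the value when the stock is multiplied by $1/a$ and the excess is discarded.

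Throughout we write $\lambda=a/(1-a)$, and similarly with subscripts. Note that $\lambda/a=1+\lambda$ and $1/a-1=1/\lambda$. For $\mathbf a\in[0,1)^n$ let
\begin{equation}\label{eq:Phi}
\Phi(\mathbf a)=\sup_q\Big\{\sum_i\lambda_i\big[W_i(q,a_i)-W_i(q,1)\big]-C(q)\Big\},
\end{equation}
where terms with $a_i=0$ are zero.

\begin{prop}\label{prop:main}
The optimal guarantee is
\begin{equation}\label{eq:Gamma}
\Gamma=\sup_{\mathbf a\in[0,1)^n}\Big\{\Phi(\mathbf a)-\sum_i\lambda_i\kappa_i\Big\}.
\end{equation}
It is unchanged if the designer knows that every technology has only two states.
\end{prop}

The intuition is that low prices make attention worthwhile. Suppose agent $i$ buys labels at non-negative prices, takes up exactly the unit stock, and pays $T_i$. Whatever their bias, they earn at most $W_i(q,1)-T_i$. If attentive, they could buy each label up to $1/a$ times as often and earn $W_i(q,a)-T_i/a$. The difference cannot exceed $\kappa_i$, so
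\begin{equation}\label{eq:key}
T_i\ge\lambda\big[W_i(q,a)-W_i(q,1)-\kappa_i\big].
\end{equation}

For the converse, suppose perceptions have distribution $aF_i+(1-a)\delta_0$, where $\delta_0$ is the point mass on the zero type. An attentive agent then sends each message at most $1/a$ times as often as an inattentive one. If perceptions are matched to true types so as to minimize the value of attention, and this value equals $\kappa_i$, inequality \eqref{eq:key} is reversed. A fixed-point argument finds, for any mechanism, a profile $\mathbf a$ at which this happens for every agent who has $a_i>0$.

It remains to make each agent take up exactly the stock of labels, since otherwise one agent's bias changes what the others are buying. The designer does not know the distribution of perceptions and so cannot set market-clearing prices. We delegate this task. In a \emph{peer-pricing mechanism}, each agent picks a label and also flags the labels that they expect their neighbor to over-demand. A flagged label carries a charge, and correct flags earn a small reward. Flagging does not involve the agent's own type, so misperception cannot distort it.

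A consequence is a bound on the cost of unknown biases that does not depend on the dimension of the problem. Say that agents are \emph{excludable} if, for each $y$ and $i$, some outcome is worth zero to all types of $i$ and the same as $y$ to all types of the others. Let $\Gamma_0$ be the supremum of profit over all mechanisms and all their Bayes--Nash equilibria when agents are attentive. Let $K=\sum_i\kappa_i$.

\begin{prop}\label{prop:sqrt}
If agents are excludable, $C=0$ and $K<\Gamma_0$, then
\[
\big(\sqrt{\Gamma_0}-\sqrt K\big)^2\le\Gamma\le\Gamma_0 .
\]
The lower bound is attained by one buyer with a known value.
\end{prop}

The benchmark $\Gamma_0$ lets the designer choose the equilibrium, while $\Gamma$ lets an adversary choose both the equilibrium and the biases. The gap nevertheless vanishes as attention becomes cheap.

\section{Applications}\label{sec:apps}

\subsection{Screening with One-Dimensional Types}

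Suppose $Y\subset[0,1]^n$, $y_0=0$, and agent $i$ values $y$ at $\theta_iy_i$ for a scalar $\theta_i\in[0,1]$. Let $v_i$ be the non-increasing quantile function of $F_i$, so that $v_i(z)$ is the value at rank $z$ from the top. Set $v_i(z)=0$ for $z>1$. The revenue curve is $R_i(z)=zv_i(z)$. For $a\in(0,1)$ define
\begin{equation}\label{eq:psi}
\psi_i^a(z)=(1+\lambda)v_i(z/a)-\lambda v_i(z)=\frac{R_i(z/a)-R_i(z)}{z/a-z},
\end{equation}
where the second expression applies for $z>0$. Set $\psi_i^0=0$. Let $\bar\psi_i^a$ be the ironed version of $\psi_i^a$, that is, the right derivative of the least concave majorant of $z\mapsto\int_0^z\psi_i^a$ on $[0,1]$.

\begin{prop}\label{prop:chord}
With one-dimensional types,
\[
\Phi(\mathbf a)=\E\Big[\max_{y\in Y}\Big\{\sum_i\bar\psi_i^{a_i}(z_i)\,y_i-C(y)\Big\}\Big],
\]
and the supremum in \eqref{eq:Phi} is attained by choosing a maximizing $y$ at every $z$.
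\end{prop}

In Myerson (1981), the virtual value is the slope of the tangent to the revenue curve (Bulow and Roberts, 1989). Here it is the slope of the chord from $z$ to $z/a$, and the tangent is the limit as $a\to1$. The chord reflects the worst-case bias: an agent at rank $z$ believes that they are at rank $z/a$.

\subsection{Selling One Object}

Now there is one object, which is worthless to the seller, and all $n$ bidders have the same distribution $F$ and the same bound $\kappa$. We assume that $F$ is \emph{regular}: it has a continuous positive density on $[0,1]$ and $R$ is strictly concave on $[0,1]$. We also assume $\kappa<\E[\theta]$. Otherwise every bidder may always perceive zero, and $\Gamma=0$.

In the \emph{first-price auction} with reserve $r$ and increment $\delta>0$, each bidder exits or bids in $\{r,r+\delta,r+2\delta,\dots\}\cap[0,1]$. The highest bidder wins and pays their bid, with ties broken in any way. We write $\delta=0$ for the auction that accepts all bids in $[r,1]$.

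\begin{prop}\label{prop:fpa}
The optimal guarantee is
\begin{equation}\label{eq:sym}
\Gamma=\max_{a\in[0,1)}\Big\{n\int_0^1\max\{\psi^a(z),0\}\,(1-z)^{n-1}dz-n\lambda\kappa\Big\}.
\end{equation}
Any maximizer $a$ is positive, and there is a unique $r\in(0,a)$ with
\begin{equation}\label{eq:reserve}
1-F(r/a)=a\,[1-F(r)].
\end{equation}
Moreover:
\begin{enumerate}[(a)]
\item the first-price auction with reserve $r$ and increment $\delta\ge0$ earns at least $\Gamma-n\lambda\delta$ in every cognitive equilibrium, for all admissible technologies;
\item the same bound holds whenever bidders act independently and $\sum_i\nu_i\le n\kappa$, whether or not (E1) holds; and
\item $r$ is below the monopoly price, is at most $1/(n\kappa)$, and is non-increasing in $\kappa$.
\end{enumerate}
\end{prop}

So a fine bid grid comes arbitrarily close to the best guarantee of any mechanism, and with continuous bids every equilibrium earns at least $\Gamma$. Condition \eqref{eq:reserve} says that posting $r$ and posting $r/a$ would earn the same revenue from one attentive buyer. Unlike Myerson's reserve, $r$ depends on the number of bidders.

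Two forces drive the result. First, asymmetric biases do not help the adversary. Revenue depends only on the distribution of the highest bid. Holding that distribution fixed, asymmetry raises the average probability with which a deviating bidder wins, and so strengthens the incentive to pay attention. Second, asymmetric rules do not help the seller. One might expect the seller to concentrate on a few bidders, so that fewer need be kept alert. Under regularity, however, \eqref{eq:Gamma} is always maximized at a symmetric $\mathbf a$.

Part (b) reaches beyond misperception. An \emph{ex ante $\varepsilon$-equilibrium} is a profile of maps from true values to (random) messages with $\nu_i\le\varepsilon$ for all $i$. Every cognitive equilibrium induces one with $\varepsilon=\kappa$. Hence no mechanism earns more than $\Gamma$ in all of its ex ante $\kappa$-equilibria, and the first-price auction solves this design problem as well.

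\begin{example}[Uniform Values]\label{ex:unif}
If $F$ is uniform, then $r=a/(1+a)$ and $\psi^a(z)=1-z/r$ for $z\le a$. Hence
\[
\Gamma=\max_{0<r<1/2}\Big\{1-\frac{1-(1-r)^{n+1}}{(n+1)r}-\frac{n\kappa r}{1-2r}\Big\}.
\]
For $n=1$, the seller posts the price $(1-\sqrt{2\kappa})/2$ and guarantees $(1-\sqrt{2\kappa})^2/4$. For $n=2$ and $\kappa=11/750$, the reserve is $0.4$ and the guarantee is $0.288$, against $5/12$ with attentive bidders. As $n\to\infty$ with $\kappa$ fixed, $\Gamma$ tends to $\max_{s>0}\{1-(1-e^{-s})/s-\kappa s\}<1$. Competition therefore does not eliminate the cost of misperception.
\end{example}

The payment rule matters for these conclusions.

\begin{prop}\label{prop:spa}
Let $n=2$. For every $\kappa>0$ and every reserve $r\in[0,1)$, there are admissible technologies for which the second-price auction has a cognitive equilibrium with truthful bidding of perceptions and revenue $r[1-F(r)^2]$.
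\end{prop}

This is the revenue from posting the price $r$ to two attentive buyers. With uniform values it is at most $2/(3\sqrt3)\approx0.385$, whereas $\Gamma\to5/12\approx0.417$ as $\kappa\to0$. The construction resembles the asymmetric equilibria of Blume and Heidhues (2004). Here, however, the bidders use dominant strategies. One succumbs to hype and the other is pessimistic, and each bias makes the other costless.

\section{Conclusion}

A bound on the cost of attention is enough to pin down the design problem, even when the biases themselves are unknown. We have characterized the optimal profit guarantee in quasi-linear environments with independent types, and shown that in the canonical auction problem it is achieved by a first-price auction.

Three questions remain. Our worst case is pessimistic, so a designer who knows that perceptions are unbiased may be able to guarantee more. We have assumed independent perceptions, which excludes hype driven by a common shock. Finally, outside the symmetric regular case our multi-agent mechanism asks agents to price one another's reports, and we do not know whether a conventional auction can do as well.

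\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arrow, K. and G. Debreu (1954). Existence of an equilibrium for a competitive economy. \emph{Econometrica} 22.

Balcan, M.-F., A. Blum, J. Hartline and Y. Mansour (2005). Mechanism design via machine learning. \emph{FOCS}.

Balseiro, S., O. Besbes and F. Castro (2024). Mechanism design under approximate incentive compatibility. \emph{Operations Research} 72.

Balzer, B. and B. Young (2024). Mechanism design with endogenous perception. arXiv preprint.

Bei, X. and Z. Huang (2011). Bayesian incentive compatibility via fractional assignments. \emph{SODA}.

Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures. \emph{Econometrica} 85.

Bergemann, D., B. Brooks and S. Morris (2019). Revenue guarantee equivalence. \emph{American Economic Review} 109.

Bergemann, D. and J. V\"alim\"aki (2002). Information acquisition and efficient mechanism design. \emph{Econometrica} 70.

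Blume, A. and P. Heidhues (2004). All equilibria of the Vickrey auction. \emph{Journal of Economic Theory} 114.

Brooks, B. and S. Du (2021). Optimal auction design with common values: An informationally robust approach. \emph{Econometrica} 89.

Bulow, J. and J. Roberts (1989). The simple economics of optimal auctions. \emph{Journal of Political Economy} 97.

Caillaud, B. and J. Robert (2005). Implementation of the revenue-maximizing auction by an ignorant seller. \emph{Review of Economic Design} 9.

Daskalakis, C. and S. M. Weinberg (2012). Symmetries and optimal multi-dimensional mechanism design. \emph{EC}.

Deb, R. and A.-K. Roesler (2024). Multi-dimensional screening: Buyer-optimal learning and informational robustness. \emph{Review of Economic Studies} 91.

Du, S. (2018). Robust mechanisms under common valuation. \emph{Econometrica} 86.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem. \emph{Proceedings of the AMS} 3.

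Hartline, J., D. Hoy and S. Taggart (2014). Price of anarchy for auction revenue. \emph{EC}.

Hartline, J., R. Kleinberg and A. Malekian (2011). Bayesian incentive compatibility via matchings. \emph{SODA}.

Hartline, J., A. Shah and M. vonAllmen (2026). Robust analysis of first-price auctions with large supply. arXiv:2611.10294.

Jackson, M. and H. Sonnenschein (2007). Overcoming incentive constraints by linking decisions. \emph{Econometrica} 75.

Madar\'asz, K. and A. Prat (2017). Sellers with misspecified models. \emph{Review of Economic Studies} 84.

Mensch, J. (2022). Screening inattentive buyers. \emph{American Economic Review} 112.

Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6.

Radner, R. (1980). Collusive behavior in noncooperative epsilon-equilibria of oligopolies with long but finite lives. \emph{Journal of Economic Theory} 22.

Rahme, J., S. Jelassi and S. M. Weinberg (2021). Auction learning as a two-player game. \emph{ICLR}.

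Rubinstein, A. and S. M. Weinberg (2018). Simple mechanisms for a subadditive buyer and applications to revenue monotonicity. \emph{ACM Transactions on Economics and Computation} 6.

Shi, X. (2012). Optimal auctions with information acquisition. \emph{Games and Economic Behavior} 74.

Syrgkanis, V. and \'E. Tardos (2013). Composable and efficient mechanisms. \emph{STOC}.

Villani, C. (2009). \emph{Optimal Transport: Old and New}. Springer.

Zhang, L. (2026). Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901.

\endgroup

\appendix
\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:eq}}

\begin{proof}
(a) Let $\mu_i$ be the average of the distributions of perceptions over agent $i$'s states. Give the set of strategies $\sigma_i$ the weak$^*$ topology of $L^\infty(\mu_i)$, in which it is compact and convex. In every state, $\E[\sigma_i(m\mid\pi_i)]$ and $\E[\theta_i\sigma_i(m\mid\pi_i)]$ are integrals of $\sigma_i(m\mid\cdot)$ against $\mu_i$-integrable functions, so they are continuous in $\sigma_i$.

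Split each agent into two players. One chooses $\sigma_i$ to maximize $\int\sum_m\sigma_i(m\mid\pi)[\pi\cdot x_i(m)-t_i(m)]\,d\mu_i(\pi)$. The other chooses a distribution over states to maximize the objective in (E2). Payoffs are jointly continuous and affine in each player's own choice. A game with these properties and compact convex strategy sets in locally convex Hausdorff spaces has a Nash equilibrium (Glicksberg, 1952). Changing $\sigma_i$ on a $\mu_i$-null set gives (E1) for every $\pi$.

(b) By (E1), the attentive state yields at least $A_i-\kappa_i$ net of cost. By (E2), and since costs are non-negative, $S_i-T_i\ge A_i-\kappa_i$.

(c) Offer agent $i$ the given PGP at cost zero and attention at cost $\kappa_i$. The former is optimal because $\nu_i\le\kappa_i$.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:main}}

Partition $[0,1]$ into $N$ equal intervals. Call a scheme \emph{$N$-step} if it depends only on the intervals $k_1,\dots,k_n\in\{1,\dots,N\}$ in which the labels lie. We then refer to the $k_i$ as labels. For such a scheme, $W_i(q,a)$ is the supremum of $\E[\theta_i\cdot q_i(k_i)]$ over joint distributions in which $\theta_i\sim F_i$ and each label has probability at most $1/(aN)$.

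\begin{appxlem}\label{lem:step}
The supremum in \eqref{eq:Phi} may be restricted to $N$-step schemes, $N\ge1$.
\end{appxlem}

\begin{proof}
Let $q^N$ be the average of $q$ on each product of intervals. Then $C(q^N)=C(q)$. Also $q_i^N$ is the average of $q_i$ on each interval, so $q_i^N\to q_i$ in $L^1$. Finally, $|W_i(q,a)-W_i(q^N,a)|\le a^{-1}\int_0^1\|q_i-q_i^N\|_1\,dz$.
\end{proof}

Write $\Gamma^*$ for the right-hand side of \eqref{eq:Gamma}. The next lemma gives $\Gamma\le\Gamma^*$, even with two-state technologies. The two after it, together with Lemma~\ref{lem:step}, give $\Gamma\ge\Gamma^*$.

\begin{appxlem}\label{lem:upper}
For every mechanism and every $\varepsilon>0$, there are admissible two-state technologies and a cognitive equilibrium with profit at most $\Gamma^*+\varepsilon$.
\end{appxlem}

\begin{proof}
Fix $\bar a\in(0,1)$ with $1-\bar a<\min_i\kappa_i/2$, and let $0<\eta<\min_i\kappa_i/4$. Choose finite sets $\hat\Theta_i\subset\Theta_i$ containing $0$, and measurable maps $\theta_i\mapsto\hat\theta_i\in\hat\Theta_i$ with $\|\theta_i-\hat\theta_i\|_\infty\le\eta$. Let $\hat F_i$ be the distribution of $\hat\theta_i$.

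\emph{Step 1: A fixed point.} Take $\mathbf a\in[0,\bar a]^n$ and strategies $\sigma_i:\hat\Theta_i\to\Delta(M_i)$. Let agent $i$'s perception have distribution
\[
G_i=a_i\hat F_i+(1-a_i)\delta_0 .
\]
This determines $x_i$, $t_i$, $A_i$ and $T_i$ as continuous functions of $(\mathbf a,\sigma)$. Let $X_i(\pi)$ and $\tau_i(\pi)$ be the expectations of $x_i(m)$ and $t_i(m)$ under $\sigma_i(\pi)$.

Choose the PGP so that the joint distribution of $(\theta_i,\pi_i)$ maximizes $S_i=\E[\theta_i\cdot X_i(\pi_i)]$ among those with marginals $F_i$ and $G_i$. The maximum exists by weak compactness. It is continuous in $(\mathbf a,\sigma)$, because $X_i$ is continuous and a change of $d$ in $G_i$, in total variation, changes the maximum by at most $d$. Hence $\nu_i$ is a continuous function of $(\mathbf a,\sigma)$.

Map $(\mathbf a,\sigma)$ to the set of $(\mathbf a',\sigma')$ such that, for all $i$:
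\begin{itemize}
\item $\sigma_i'(\pi)$ is supported on maximizers of $\pi\cdot x_i(m)-t_i(m)$ for each $\pi\in\hat\Theta_i$; and
\item $a_i'$ maximizes $a_i'(\nu_i-\kappa_i)$ on $[0,\bar a]$.
\end{itemize}
This correspondence has a closed graph and non-empty convex values. By Kakutani's theorem it has a fixed point $(\mathbf a,\sigma)$, which we now hold fixed.

\emph{Step 2: It is a cognitive equilibrium.} Consider the PGP that gives $\hat\theta_i$ with probability $a_i$ and $0$ otherwise. In the first event the agent loses at most $2\eta$ relative to their best message. In the second they minimize their transfer and lose at most $1$. The PGP of Step 1 has the same marginals and does at least as well, so $\nu_i\le1-a_i+2\eta$.

If $a_i=\bar a$, this gives $\nu_i<\kappa_i$, which forces $a_i=0$, a contradiction. Hence $a_i<\bar a$. It follows that $\nu_i\le\kappa_i$, with equality if $a_i>0$. Extend $\sigma_i$ to $\Theta_i$ by measurable best responses and apply Lemma~\ref{lem:eq}(c).

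\emph{Step 3: Profit.} Partition $[0,1]$ into intervals of lengths $G_i(\pi)$, $\pi\in\hat\Theta_i$, and let $\pi_i(z_i)$ be the perception whose interval contains $z_i$. Let $q(z)$ be the lottery that results when each agent plays $\sigma_i(\pi_i(z_i))$. Then $C(q)$ is the equilibrium cost, $q_i(z_i)=X_i(\pi_i(z_i))$, and $W_i(q,1)=S_i$.

The zero type minimizes its transfer and can exit, so $\tau_i(0)\le0$. Hence
\[
T_i=a_i\E[\tau_i(\hat\theta_i)]+(1-a_i)\tau_i(0)\le a_i\E[\tau_i(\hat\theta_i)].
\]
If $a_i=0$, then $T_i\le0$. If $a_i>0$, draw $z_i$ uniformly from the interval of $\hat\theta_i$. Its density is at most $1/a_i$ because $\hat F_i\le G_i/a_i$. Therefore
\[
A_i\le\E[\theta_i\cdot X_i(\hat\theta_i)-\tau_i(\hat\theta_i)]+2\eta\le W_i(q,a_i)-T_i/a_i+2\eta .
\]
Substituting into $\kappa_i=A_i-S_i+T_i$ gives
\[
T_i\le\lambda_i\big[W_i(q,a_i)-W_i(q,1)-\kappa_i+2\eta\big].
\]
Summing, profit is at most $\Gamma^*+2n\eta\,\bar a/(1-\bar a)$. Since $\bar a$ does not depend on $\eta$, the claim follows.
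\end{proof}

\begin{appxlem}\label{lem:peer}
Let $n\ge2$. For every $\mathbf a\in[0,1)^n$, $N$-step scheme $q$ and $\varepsilon>0$, some mechanism guarantees at least $\sum_i\lambda_i[W_i(q,a_i)-W_i(q,1)-\kappa_i]-C(q)-\varepsilon$.
\end{appxlem}

\begin{proof}
Fix $\eta\in(0,1)$ and index agents modulo $n$. Agent $i$ either exits, or names a label $k_i$ and a set $P_i\subseteq\{1,\dots,N\}$ of flagged labels. An agent who exits has no label, flags nothing and pays nothing. The outcome is $y_0$ if anyone exits, and is drawn from $q(k_1,\dots,k_n)$ otherwise. A participating agent pays
\[
2\cdot\mathbf 1\{k_i\in P_{i-1}\}-\eta\sum_{k\in P_i}\Big(\mathbf 1\{k_{i+1}=k\}-\frac{1+\eta}{N}\Big)-\eta .
\]
Take any cognitive equilibrium for admissible technologies. Let $d_i(k)$ be the probability that $i$ names $k$. Let $p_i(k)=2\Pr(k\in P_{i-1})$ be the expected charge for doing so, and let $\bar p_i=\frac1N\sum_kp_i(k)$.

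\emph{Step 1: The market for labels clears.} The set $P_{i-1}$ enters agent $i-1$'s payoff only through the middle term, whatever their perception. By (E1), whenever they participate they flag $k$ if $d_i(k)>(1+\eta)/N$, and do not flag it if $d_i(k)<(1+\eta)/N$.

Since $\sum_kd_i(k)\le1$, some label is never flagged. Naming that label and flagging nothing gives any perception at least $\eta$, while exit gives zero. So nobody exits.

If $d_i(k)>(1+\eta)/N$, then $p_i(k)=2$. Every perception then strictly prefers a free label, so $d_i(k)=0$, a contradiction. Hence $d_i(k)\le(1+\eta)/N$ for all $k$, with equality whenever $p_i(k)>0$. In particular, flags earn zero in expectation, and
\begin{equation}\label{eq:T}
T_i=(1+\eta)\bar p_i-\eta\ge\bar p_i-\eta .
\end{equation}

\emph{Step 2: Prices cannot be low.} By Step 1, each $d_i$ is within $\eta$ of the uniform distribution in total variation. So every type's value from naming $k$ is within $(n-1)\eta$ of $\theta_i\cdot q_i(k)$, and expected cost is at most $C(q)+n\eta\max_yC(y)$. Changing $k_i$ on an event of probability at most $\eta$ makes it uniform, so
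\[
S_i\le W_i(q,1)+n\eta .
\]
Let $a_i>0$. An attentive agent can flag nothing and choose labels according to any joint distribution admitted in $W_i(q,a_i)$. Since $p_i\ge0$, the expected charge is then at most $\bar p_i/a_i$. Thus
\[
A_i\ge W_i(q,a_i)-\bar p_i/a_i-(n-1)\eta+\eta .
\]
Combining these bounds and \eqref{eq:T} with $A_i-S_i+T_i\le\kappa_i$ gives
\[
\bar p_i\ge\lambda_i\big[W_i(q,a_i)-W_i(q,1)-\kappa_i-2n\eta\big].
\]
This holds trivially if $a_i=0$. Use \eqref{eq:T}, sum over agents, subtract cost, and take $\eta$ small.
\end{proof}

\begin{appxlem}\label{lem:single}
Let $n=1$. For every $a\in[0,1)$ and $N$-step scheme $q$, some mechanism guarantees at least $\lambda[W(q,a)-W(q,1)-\kappa]-C(q)$.
\end{appxlem}

\begin{proof}
If $a=0$, always choose $y_0$ and charge nothing. Let $a>0$. For a continuous surplus on compact spaces, the optimal transport value equals the value of the dual problem, and the dual is attained (Villani, 2009, Theorem 5.10). So there are prices $p(1),\dots,p(N)$, with average $\bar p$, such that
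\[
W(q,1)=\E\big[\max_k\{\theta\cdot q(k)-p(k)\}\big]+\bar p .
\]
Adding a constant, we may assume $\min_kp(k)=0$. The maximum inside the expectation is then non-negative.

Let $c(k)$ be the expected cost of the lottery $q(k)$. Offer $q(k)$ at the price $t(k)=ap(k)+(1-a)c(k)\ge0$, and let exit give $y_0$. Note that $(1+\lambda)t(k)=\lambda p(k)+c(k)$. For any behavior, treating $q$, $p$, $c$ and $t$ as $y_0$, $0$, $0$ and $0$ at exit, profit $\Pi$ satisfies
\[
\Pi+\lambda\nu=\lambda A-\lambda\E[\theta\cdot q(k)-p(k)]\ge\lambda A-\lambda W(q,1)+\lambda\bar p .
\]
Since $t\ge0$, we have $A\ge W(q,a)-\bar t/a$, where $\bar t$ is the average price. Also $\lambda\bar t/a=\lambda\bar p+C(q)$. Hence $\Pi+\lambda\nu\ge\lambda[W(q,a)-W(q,1)]-C(q)$, and $\nu\le\kappa$ gives the claim.
\end{proof}

This completes the proof of Proposition~\ref{prop:main}.

\bigskip\noindent\textbf{Proof of Proposition~\ref{prop:sqrt}}

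\begin{proof}
The upper bound holds because technologies with only the attentive state are admissible.

For the lower bound, fix a Bayes--Nash equilibrium of some mechanism and fix $a\in(0,1)$. Let $U_i(\theta_i)$ be equilibrium utility. It is non-negative because the agent can exit. Choose maps $m_i:[0,1]\to M_i$ such that $m_i(z_i)$ has the equilibrium distribution of messages both conditional on $z_i\le a$ and conditional on $z_i>a$. Let $q(z)$ draw the mechanism's outcome at $(m_i(z_i))_i$ and then exclude every agent with $z_i>a$.

Using only labels in $[0,a]$, we can reproduce the equilibrium joint distribution of types and messages. So $W_i(q,a)\ge\E[U_i]+T_i$. On the other hand, for all $\theta_i$ and $z_i$,
\[
\theta_i\cdot q_i(z_i)\le U_i(\theta_i)+t_i(m_i(z_i))\mathbf 1\{z_i\le a\},
\]
so $W_i(q,1)\le\E[U_i]+aT_i$. Therefore $\lambda[W_i(q,a)-W_i(q,1)]\ge aT_i$. Proposition~\ref{prop:main} now gives $\Gamma\ge a\Gamma_0-\lambda K$. At $1-a=\sqrt{K/\Gamma_0}$ this equals $(\sqrt{\Gamma_0}-\sqrt K)^2$.

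For one buyer with known value $1$, we have $\Gamma_0=1$. Also $\psi^a=1$ on $[0,a)$ and $\psi^a<0$ on $(a,1)$. Proposition~\ref{prop:chord} gives $\Phi(a)=a$, so the bound is attained.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:chord}}

\begin{proof}
Write $x_i(z_i)$ for agent $i$'s expected quantity under $q$, and suppose it is non-increasing. A label with density at most $1/a$ first-order dominates the uniform distribution on $[0,a]$. By the rearrangement inequality,
\[
W_i(q,a)=\int_0^1v_i(w)x_i(aw)\,dw,
\]
with the supremum attained by giving label $aw$ to type $v_i(w)$. A change of variables yields
\[
\lambda_i[W_i(q,a_i)-W_i(q,1)]=\int_0^1\psi_i^{a_i}(z)x_i(z)\,dz .
\]
Let $\Psi(z)=\int_0^z\psi_i^{a_i}$, and let $\bar\Psi$ be its least concave majorant. The two agree at $0$ and $1$. Integration by parts gives
\[
\int_0^1(\bar\psi_i^{a_i}-\psi_i^{a_i})x_i\,dz=\int_0^1(\bar\Psi-\Psi)\,(-dx_i)\ge0,
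\]
with equality if $x_i$ is constant on each interval on which $\bar\Psi>\Psi$.

Permuting an agent's labels in an $N$-step scheme changes neither its cost nor any $W_j$. So we may take every $x_i$ to be non-increasing, and Lemma~\ref{lem:step} shows that $\Phi(\mathbf a)$ is at most the stated expectation.

Conversely, let $q$ choose a maximizing $y$, breaking ties by a fixed order on $Y$. Then $y_i$ depends on $z_i$ only through $\bar\psi_i^{a_i}(z_i)$ and is non-decreasing in it. Hence $x_i$ is non-increasing and is constant on the intervals on which $\bar\Psi>\Psi$, so equality holds.
\end{proof}

\noindent\textbf{Proof of Proposition~\ref{prop:fpa}}

Under regularity, $v$ is continuously differentiable and strictly decreasing on $[0,1]$, with $v(0)=1$ and $v(1)=0$. Let $a\in(0,1)$. On $[0,a]$, the chord slope $\psi^a$ is continuous and falls strictly from $1$ to $-\lambda v(a)<0$. On $[a,1)$ it is negative. Ironing therefore leaves its positive part unchanged, and Proposition~\ref{prop:chord} gives
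\begin{equation}\label{eq:max}
\Phi=\E\big[\max_i\psi^{a_i}(z_i)^+\big],
\end{equation}
where $u^+=\max\{u,0\}$. From here on we regard $\Phi$ as a function of $(\lambda_1,\dots,\lambda_n)\in[0,\infty)^n$. It is continuous, including on the boundary, since $0\le(\psi^a)^+\le1$ and $(\psi^a)^+$ vanishes outside $[0,a]$.

For $\lambda>0$ and $c\in[0,1)$, let $z=z(\lambda,c)\in(0,a)$ solve $\psi^a(z)=c$, and let $w=w(\lambda,c)=z/a<1$. Set $z=w=0$ for $c=1$. By \eqref{eq:psi}, the strictly concave function $R(u)-cu$ takes the same value at $z$ and at $w$. For fixed $c$ the intervals $[z,w]$ are thus superlevel sets of this function, and so they are nested. Since $z/w=a$, it follows that
\begin{equation}\label{eq:nest}
z\text{ is non-decreasing and }w\text{ is non-increasing in }\lambda .
\end{equation}

\begin{appxlem}[Symmetry is optimal]\label{lem:schur}
If $\bar\lambda=\frac1n\sum_i\lambda_i$, then $\Phi(\lambda_1,\dots,\lambda_n)\le\Phi(\bar\lambda,\dots,\bar\lambda)$.
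\end{appxlem}

\begin{proof}
By continuity we may assume that all $\lambda_i$ are positive, and we may take $n\ge2$.

\emph{Step 1: The derivative of $\Phi$.} For $c\in[0,1]$ define
\[
\phi(\lambda,c)=\int_0^1(\psi^a(u)-c)^+du=\int_c^1z(\lambda,s)\,ds=\max_{0\le z\le1}\Big\{\lambda\int_z^{z+z/\lambda}v(u)\,du-cz\Big\}.
\]
The last equality uses $\int_0^z\psi^a=\lambda\int_z^{z/a}v$. The maximizer $z(\lambda,c)$ is unique, so the envelope theorem gives
\[
\ell(\lambda,c):=\partial_\lambda\phi(\lambda,c)=\int_z^w[v(u)-v(w)]\,du .
\]
The function $\ell$ is continuous and takes values in $[0,1]$. It is non-increasing in $c$, because $\phi(\lambda',c)-\phi(\lambda,c)=\int_c^1[z(\lambda',s)-z(\lambda,s)]\,ds$ is non-increasing in $c$ for $\lambda'>\lambda$, by \eqref{eq:nest}.

Let $\xi_i=\max_{j\ne i}\psi^{a_j}(z_j)^+$. By \eqref{eq:max}, $\Phi=\E[\xi_i+\phi(\lambda_i,\xi_i)]$. Hence $\Phi$ is continuously differentiable, with $\partial_i\Phi=\E[\ell(\lambda_i,\xi_i)]$.

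\emph{Step 2: $(1+\lambda)\ell(\lambda,c)$ is non-increasing in $\lambda$.} Let $c<1$, and let $\bar v$ be the average of $v$ on $[z,w]$. Since $1+\lambda=w/(w-z)$, we have
\[
(1+\lambda)\ell=J(z,w):=w\,[\bar v-v(w)].
\]
On $0<z<w<1$, $J$ is decreasing in $z$ because $v$ is decreasing. Moreover,
\[
\partial_wJ=-wv'(w)-\frac z{w-z}\,[\bar v-v(w)].
\]
Concavity of $R$ gives $R'(w)\le[R(w)-R(z)]/(w-z)$, which rearranges to
\[
-wv'(w)\ge\frac z{w-z}\,[v(z)-v(w)].
\]
As $v(z)\ge\bar v$, we get $\partial_wJ\ge0$. The claim now follows from \eqref{eq:nest}.

\emph{Step 3: Comparing two bidders.} Suppose $\lambda_i\ge\lambda_j$, and fix $c\in[0,1]$. Write $w_i=w(\lambda_i,c)$ and $w_j=w(\lambda_j,c)$, so that $w_i\le w_j\le1$. The probability that $\psi^{a_i}(z_i)^+\le c$ is $1-a_iw_i$, and similarly for $j$. Hence
\[
\frac{\Pr(\xi_i\le c)}{\Pr(\xi_j\le c)}=\frac{1-a_jw_j}{1-a_iw_i}\le\frac{1-a_jw_i}{1-a_iw_i}\le\frac{1-a_j}{1-a_i}=\frac{1+\lambda_i}{1+\lambda_j}.
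\]
The function $\ell(\lambda_i,\cdot)$ is non-negative, continuous and non-increasing, so its non-empty superlevel sets are intervals $[0,c]$. Integrating over these sets and then applying Step 2,
\[
\partial_i\Phi=\E[\ell(\lambda_i,\xi_i)]\le\frac{1+\lambda_i}{1+\lambda_j}\,\E[\ell(\lambda_i,\xi_j)]\le\E[\ell(\lambda_j,\xi_j)]=\partial_j\Phi .
\]

\emph{Step 4: Symmetrization.} Move along the segment from $(\lambda_1,\dots,\lambda_n)$ to $(\bar\lambda,\dots,\bar\lambda)$. This preserves the order of the coordinates. By Step 3, the derivative of $\Phi$ along the segment is
\[
\sum_i(\bar\lambda-\lambda_i)\,\partial_i\Phi=\frac1n\sum_{i<j}(\lambda_j-\lambda_i)(\partial_i\Phi-\partial_j\Phi)\ge0 . \qedhere
\]
\end{proof}

The penalty in \eqref{eq:Gamma} is $\kappa\sum_i\lambda_i$, which symmetrization leaves unchanged. Proposition~\ref{prop:main}, equation \eqref{eq:max} and Lemma~\ref{lem:schur} therefore give \eqref{eq:sym}. The maximum exists because $\Phi$ is continuous and bounded.

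To see that a maximizer is positive, post to one bidder a price $p>0$ with $\E[(\theta-p)^+]>\kappa$. Since $\nu\le\kappa$, they buy with probability at least $\E[(\theta-p)^+]-\kappa$. So $\Gamma>0$, whereas $a=0$ gives zero in \eqref{eq:sym}.

Fix a maximizer $a$ and let $z^*=z(\lambda,0)$. A number $r\in(0,a)$ solves \eqref{eq:reserve} if and only if $z=a[1-F(r)]$ satisfies $av(z)=r=v(z/a)$, that is, $\psi^a(z)=0$. So the unique solution is $r=v(z^*/a)=av(z^*)$. In particular,
\begin{equation}\label{eq:r}
(1+\lambda)r=\lambda v(z^*).
\end{equation}

\begin{appxlem}[The first-price bound]\label{lem:fpa}
In the first-price auction with reserve $r$ and increment $\delta\ge0$, suppose bidders act independently and $\sum_i\nu_i\le n\kappa$. Then revenue is at least $\Gamma-n\lambda\delta$.
\end{appxlem}

\begin{proof}
Treat exit as a bid of $-1$. Let $B_i$ be the distribution function of $i$'s bid, and let $B=(\prod_iB_i)^{1/n}$, which is again a distribution function. Let $z_0=1-B(-1)$. For $z\in(0,1)$ define
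\[
b(z)=\min\{b:B(b)\ge1-z\},\qquad\beta(z)=\max\{b(z),r\},\qquad x(z)=(1-z)^{n-1}.
\]
Then $\beta(z)=b(z)\ge r$ for $z<z_0$, and $\beta(z)=r$ for $z\ge z_0$. In both cases $B(\beta(z))\ge1-z$. Let $T$, $S$ and $A$ be the averages of $T_i$, $S_i$ and $A_i$ over bidders.

\emph{Payments.} The highest bid has distribution function $B^n$. It is therefore distributed as $b(Z)$, where $Z$ has density $nx(z)$. Hence
\[
T=\int_0^{z_0}\beta(z)x(z)\,dz .
\]

\emph{Surplus.} The object is sold with probability $\Pr(Z<z_0)$. The winner's value is at most the highest value, which is distributed as $v(Z)$. Hence
\[
S\le\int_0^{z_0}v(z)x(z)\,dz .
\]

\emph{Attention.} Suppose first that $\delta>0$. Fix $z\in(0,1)$ and a value $\theta>\beta(z)+\delta$. Bidder $i$ may bid $\beta(z)+\delta$, and then wins with probability at least $\prod_{j\ne i}B_j(\beta(z))$. By the inequality of arithmetic and geometric means,
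\[
\frac1n\sum_i\prod_{j\ne i}B_j(\beta(z))\ge B(\beta(z))^{n-1}\ge x(z).
\]
So the best utility of type $\theta$, averaged over bidders, is at least $[\theta-\beta(z)]x(z)-\delta$. This bound also holds if $\theta\le\beta(z)+\delta$, since the bidder can exit. With continuous bids the argument applies to every positive increment, so the bound holds with $\delta=0$.

Apply the bound to type $v(w)$ with $z=aw$ for $w<z^*/a$, and let all other types exit. After a change of variables,
\[
A\ge\frac1a\int_0^{z^*}[v(z/a)-\beta(z)]x(z)\,dz-\delta .
\]

\emph{Combining.} By hypothesis $\kappa\ge A-S+T$, so $T+\lambda\kappa\ge(1+\lambda)T-\lambda S+\lambda A$. The three bounds and $\lambda/a=1+\lambda$ give
\begin{align*}
T+\lambda\kappa+\lambda\delta
&\ge\int_0^{z_0}[(1+\lambda)\beta(z)-\lambda v(z)]x(z)\,dz+(1+\lambda)\int_0^{z^*}[v(z/a)-\beta(z)]x(z)\,dz\\
&=\int_0^{z^*}\psi^a(z)x(z)\,dz+\int_{z^*}^{z_0}[(1+\lambda)\beta(z)-\lambda v(z)]x(z)\,dz .
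\end{align*}
The last integral is non-negative by \eqref{eq:r}. If $z_0\ge z^*$, then $\beta\ge r$ and $v\le v(z^*)$ on $(z^*,z_0)$, so the integrand is non-negative. If $z_0<z^*$, then $\beta=r$ and $v\ge v(z^*)$ on $(z_0,z^*)$, so the integrand is non-positive and the orientation is reversed. Multiplying by $n$ and using \eqref{eq:sym} completes the proof.
\end{proof}

Lemma~\ref{lem:fpa} is part (b). Part (a) follows from Lemma~\ref{lem:eq}(b), whose proof does not use finiteness of the message sets.

For part (c), $R(z^*)=R(z^*/a)$, so $z^*/a$ lies to the right of the peak of $R$. Hence $r=v(z^*/a)$ is below the monopoly price. Since $\Phi\le1$ and $\Gamma>0$, we have $r<a<\lambda\le1/(n\kappa)$. Finally, comparing the objective in \eqref{eq:sym} at two values of $\kappa$ shows that any selection of maximizers is non-increasing in $\kappa$. By \eqref{eq:nest}, $r=v(w(\lambda,0))$ is non-decreasing in $\lambda$. This completes the proof of Proposition~\ref{prop:fpa}.

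\bigskip\noindent\textbf{Proof of Proposition~\ref{prop:spa}}

\begin{proof}
Let bidder 1 perceive $1$ if $\theta_1\ge r$ and $0$ otherwise. Let bidder 2 perceive $\min\{\theta_2,r\}$. Each bids their perception if it is at least $r$ and exits otherwise, so (E1) holds.

Bidder 1 can obtain the object only at price $r$, and obtains it exactly when $\theta_1\ge r$. Hence $\nu_1=0$. Bidder 2 faces price $r$ if bidder 1 exits and price $1$ otherwise. They win exactly when bidder 1 exits and $\theta_2\ge r$, so $\nu_2=0$. By the argument for Lemma~\ref{lem:eq}(c), this is a cognitive equilibrium for admissible technologies. The object is sold, at price $r$, exactly when some value is at least $r$.
\end{proof}

\end{document}
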